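# The critical self-similar profile for coagulation kernels of homogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For class-II kernels of homogeneity one, Bonacini, Niethammer and Velázquez constructed self-similar solutions of Smoluchowski's equation whose tail exponent $\rho$ is sufficiently small. Under the same hypotheses we prove existence for every $\rho$ below a critical value $\rho_c$. When $\rho_c$ is finite, there is an exponentially decaying profile at $\rho_c$. We bound $\rho_c$ explicitly and show that it can be infinite. For convex nondecreasing kernels we prove that profiles are unique and that none exist beyond $\rho_c$. For general kernels we show that both of these statements can fail.

## 1. Introduction

Consider Smoluchowski's equation
$$\partial_tf(x)=\tfrac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy .$$
Call $K$ *admissible* if it is continuous on $[0,\infty)^2$, symmetric, nonnegative and homogeneous of degree one, and if $k(\xi):=K(1,\xi)$ satisfies
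$$|k(\xi)-1|\le C\xi^\alpha\quad(0\le\xi\le1)$$
for some $\alpha\in(0,1]$. These are the hypotheses of [BNV, Theorem 1.1]. All kernels below are admissible.

Self-similar solutions of unit mass have the form $xf(x,t)=e^{-bt}g(xe^{-bt})$. A *profile of speed $b>0$* is a probability measure $g$ on $(0,\infty)$ such that
$$bx\,g(dx)=J(x)\,dx,\qquad J(x)=\iint_{y<x<y+z}\frac{K(y,z)}z\,g(dy)g(dz).\tag{1}$$
We identify $g$ with its density $J(x)/(bx)$. The dilates $g^\lambda(x)=\lambda^{-1}g(x/\lambda)$ are profiles of the same speed.

For $b>1$ put $\rho=1/(b-1)$. A profile of speed $b>1$ is called

- *fat* if $g(x)\sim cx^{-1-\rho}$ as $x\to\infty$, for some $c>0$;
- *thin* if $xg(x)\le Ce^{-cx}$, for some $c,C>0$.

### Previous results

For $K=x+y$ there are fat profiles for $\rho<1$ and a thin profile for $\rho=1$ (Bertoin [B], Menon and Pego [MP]). Other kernels were studied formally by van Dongen and Ernst [vDE].

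Herrmann, Niethammer and Velázquez [HNV, §2.2] conjectured that every class-II kernel has a critical exponent in $(0,\infty]$, with fat profiles below it and a rapidly decaying profile at it. When it is finite, they also conjectured nonexistence for large $\rho$.

To my knowledge, the best rigorous results for non-solvable kernels are the two theorems of [BNV]:

1. Fat profiles exist for all sufficiently small $\rho$.
2. If $k>0$ and $k(\xi)-1\sim\beta_0\xi^\alpha$ as $\xi\to0$, with $\beta_0>0$ and $\alpha<1$, then there is no profile for large $\rho$.

That paper also conjectures that the critical exponent can be infinite. Its Remark 1.4 proposes a sharp picture: fat profiles below a single critical value, an exponentially decaying profile at it, and no profile above it. The uniqueness theorems I know for non-solvable kernels, such as [L] and [CT], concern homogeneity less than one.

### New results

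**Theorem 1.** *Let $K$ be admissible.*

*(a) Every profile of speed $b>1$ is positive and $C^1$ on $(0,\infty)$. It satisfies $g(x)\sim c_0x^{-1/(1+\rho)}$ as $x\to0$, with $c_0>0$. It is either fat or thin.*

*(b) There is $b_c\in[1,\infty)$ such that a profile exists for every $b\ge b_c$, and all profiles of speed $b>b_c$ are fat. If $b_c>1$, there is a thin profile of speed $b_c$. If $b_c=1$, each profile of speed $1$ satisfies $\int e^{cx^\alpha}g\,dx<\infty$ for some $c>0$.*

This proves the existence conjecture of [HNV], with $\rho_c=1/(b_c-1)$. When $\rho_c=\infty$, the critical decay is obtained in integrated form.

For $p>0$ define a continuous function on $[0,1]$ by
$$B_p(\xi)=k(\xi)\,\frac{(1+\xi)^{p+1}-1-\xi^{p+1}}{p\,\xi\,(1+\xi^p)},\qquad B_p(0)=1+\frac1p .$$

**Theorem 2.** *(a) Every profile has speed at least $\underline b:=\sup_p\min B_p$, and*
$$\underline b\le b_c\le\inf_p\max B_p\le2\max_{[0,1]}\frac{k(\xi)}{1+\xi}.$$

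*(b) If $k>0$ on $[0,1]$ and $\liminf_{\xi\to0}(k(\xi)-1)/\sqrt\xi>-\sqrt2$, then $\underline b>1$. Hence a thin profile exists, and there is no profile for large $\rho$.*

*(c) Let $0<\alpha<\frac12$ and $k(\xi)=(1+\beta\xi^\alpha)^{-1}$ on $[0,1]$. If $\beta$ is large enough, then $b_c=1$. Hence fat profiles exist for every $\rho>0$.*

Part (b) contains the nonexistence theorem of [BNV]. It also covers every positive kernel with $\alpha>\frac12$, whatever the sign of $k-1$. Part (c) shows that the exponent $\frac12$ is sharp, and confirms that $\rho_c=\infty$ occurs.

*Example.* For the shear kernel $(x^{1/3}+y^{1/3})^3$ we have $B_1\le8$. With $t=\xi^{1/3}$, the inequality $(1+\xi)^{4/3}\ge1+\frac43\xi$ gives
$$B_{1/3}\ge(1+t)^2(4-3t)=4+t(1-t)(5+3t)\ge4.$$
So this kernel has a thin profile with $\frac17\le\rho_c\le\frac13$, and no profile with $\rho>\frac13$.

**Theorem 3.** *Suppose that $x\mapsto K(x,y)$ is convex and nondecreasing. Then $1<b_c\le2$. A profile of speed $b$ exists if and only if $b\ge b_c$, and it is unique up to dilation.*

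Examples are $(x^q+y^q)^{1/q}$ for $q\ge1$, and $\max(x,y)$.

**Theorem 4.** *Let $L\ge600$, $\psi(t)=\min\{1,(4-t)_+\}$, and*
$$K(x,y)=\max(x,y)\big[1+L^4\,\psi\big(|\log(x/y)|/L\big)\big].$$
*Thin profiles exist, and all of them have speed at least $L^4/8$. A fat profile exists for every $b\ge72L^3$. No profile has speed less than $3L/2$.*

Since $72L^3<L^4/8$, the sharp picture of [BNV, Remark 1.4] is false for this kernel. Uniqueness fails too, because a thin and a fat profile coexist at speed $b_c$.

I do not decide whether the conclusions of Theorem 3 on uniqueness and the range of speeds hold for the shear kernel. Nor do I prove nonexistence for large $\rho$ for every kernel with $\rho_c<\infty$.

**Methods and credit.** Obtaining profiles as stationary states by a fixed point and compactness follows [FL, EMR]. Fixing an unknown speed by a normalisation is standard for travelling waves [BNS]. The new device here is an approximate problem which chooses between raising the speed and injecting mass at a large size. The splitting of $J$ in §3 comes from [HNV, BNV], and moment relations go back to [vDE]. Section 6 uses the sliding method [BN].

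## 2. Basic inequalities

Write $M_p$ for the $p$-th moment of a measure, and put $\xi=z/y$ in double integrals. Let $g$ be a profile, and let $\phi$ be nondecreasing and locally Lipschitz on $(0,\infty)$. Integrating (1) against $\phi'$ gives, by Tonelli's theorem,
$$b\int x\phi'\,g=\iint\frac{K(y,z)}z\,[\phi(y+z)-\phi(y)]\,g(dy)g(dz).\tag{2}$$
Conversely, (2) for all $\phi$ with $0\le\phi'\in C_c(0,\infty)$ implies (1). Grouping $(y,z)$ with $(z,y)$ turns (2) into
$$b\int x\phi'g=\iint_{z<y}k(\xi)\,\mathcal D\phi\;g(y)g(z),\qquad \mathcal D\phi=\frac{\phi(y+z)-\phi(y)}\xi+\phi(y+z)-\phi(z).\tag{3}$$

Since $k(0)=1$, for each $b'>1$ there is $C$ such that
$$K(y,z)\le b'y+Cz.\tag{4}$$
Let $\mu$ be a probability measure with finite moments and $n\ge2$ an integer. The binomial theorem and $\binom n{j+1}\le n\binom nj$ give
$$\iint\frac{K(y,z)}z[(y+z)^n-y^n]\,d\mu\,d\mu\le(b'n+C)\Big(M_n+\sum_{j=1}^{n-1}\binom njM_jM_{n-j}\Big).\tag{5}$$

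If $\phi$ is convex and nondecreasing with $\phi(0)=0$, then $\mathcal D\phi\ge y\phi'(y)+\phi(y)$. If also $\int x\phi'g<\infty$, then (3) yields
$$\int(b-\eta)\phi\,g\le\int\eta\,y\phi'\,g,\qquad\eta(y):=b-\int_0^yk(z/y)g(z)\,dz.\tag{6}$$

**Lemma 5.** *Let $g$ be a profile of speed $b$. If $p>0$ and $bp<p+1$, then $M_p<\infty$. If $b=1$, then $\int e^{cx^\alpha}g<\infty$ for some $c>0$.*

*Proof.* Let $m(x)=\min(x,R)^p$ and choose $\phi$ with $x\phi'=pm$. Since $m$ is nondecreasing and $\phi'\ge m'$, (3) gives $bp\int mg\ge\int mI_Rg$, where
$$I_R(y)=\int_0^yk(\xi)\Big[p\frac{\log(1+\xi)}\xi+1-\frac{m(z)}{m(y)}\Big]g(z)\,dz\ge0.$$
By dominated convergence, $I_R(y)\to p+1$ as $\min(y,R)\to\infty$. So there are $\varepsilon,R_0>0$ with $I_R(y)\ge bp+\varepsilon$ for $y,R\ge R_0$. Hence $\varepsilon\int_{R_0}^\infty mg\le bpR_0^p$. Letting $R\to\infty$ gives $M_p<\infty$.

If $b=1$, all moments are therefore finite, and $|\eta(y)|\le CM_\alpha y^{-\alpha}$. Then (6) with $\phi=y^p$ gives $M_p\le C(p+1)M_{p-\alpha}$ for $p\ge1$. Thus $M_{n\alpha}\le C^nn!$, which proves the second claim. ∎

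## 3. Proof of Theorem 1(a)

Fix $1<b'<b$. Put $G=xg=J/b$, $F(x)=\int_0^xg$ and $U=1-F$.

**Step 1: $G$ is bounded.** By (4),
$$bG\le C\,\Pi+b'\,TG,\tag{7}$$
where
$$\Pi(x)=(g\otimes g)\{y+z>x\},\qquad TG(x)=\int_0^\infty\frac{g(z)}z\int_{(x-z)_+}^xG(y)\,dy\,dz .$$
The operator $T$ is positive and $T1\le1$. It has norm at most $1$ on $L^1(dx/x)$, because $z^{-1}\int_y^{y+z}dx/x\le1/y$. Iterating (7) gives
$$G\le \frac{C}{b-b'}+(b'/b)^nT^nG.$$
The last term tends to $0$ in $L^1(dx/x)$. So $G$ is essentially bounded, and by (7) it is bounded everywhere.

**Step 2: continuity and positivity.** Split $J=J_1+J_2$ according to whether $z>x$ or $z<x$, and symmetrise the second part:
$$J_1(x)=\iint_{y<x<z}k(y/z)g(y)g(z),\qquad J_2(x)=\int_0^x\frac{g(z)}z\int_{\max(z,x-z)}^x(1+\xi)k(\xi)G(y)\,dy\,dz.\tag{8}$$
The inner interval lies in $[x/2,x]$ and has length at most $z$. Both terms are continuous by dominated convergence. Moreover
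$$J_1\le CF,\qquad J_2(x)\le CF(x)\max_{[x/2,x]}G.$$
Hence $G$ is continuous and $xF'=G\le CF$. Since $F\not\equiv0$, Gronwall's lemma shows that $F>0$ everywhere.

If $G>0$ on an interval $(x_1,x)$, the small values of $z$ in (8) make $J_2(x)>0$. So no component of $\{G>0\}$ has a finite right endpoint. This set contains arbitrarily small points, so $G>0$ everywhere.

**Step 3: behaviour at $0$.** We have $J_1=F\,(1+O(e_0))$, where
$$e_0(x)=\int\min(1,x/z)^\alpha g(z)\,dz\le F(\sqrt x)+x^{\alpha/2}.$$
Thus $bxF'\ge F/2$ for small $x$, and so $F=O(x^{1/(2b)})$. Step 2 also gives $J_2\le CF^2$. Therefore $bxF'/F=1+O(x^\delta)$ for some $\delta>0$. Integrating, $F\sim cx^{1/b}$ with $c>0$, and then $G\sim(c/b)x^{1/b}$. This is the stated asymptotic, since $1/b-1=-1/(1+\rho)$.

**Step 4: differentiability.** The function $J_1$ is $C^1$, with
$$xJ_1'(x)=G(x)\Big[\int_x^\infty k(x/z)g(z)\,dz-\int_0^xk(y/x)g(y)\,dy\Big].$$
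Also $J_2=\Gamma(G,G)$, where
$$\Gamma(P,Q)(x)=\iint_\Omega\frac{K(u,v)}{uv^2}P(xu)Q(xv)\,du\,dv,\qquad\Omega=\{u,v<1<u+v\}.$$
Put $a=1/b$, so that $G\le Cx^a$. The measure $dm=K(u,v)u^{a-1}v^{a-2}\,du\,dv$ is finite on $\Omega$, because $\int_{1-v}^1u^{a-1}du\le v/a$.

Fix $R$ and use the norm $\|P\|=\sup_{0<x\le R}|P(x)|x^{-a}e^{-Nx}$. For $|t|\le1$ set $G_t(x)=G(e^tx)$ and $\Gamma_tP=\Gamma(P,G)+\Gamma(G_t,P)$. Then
$$\|\Gamma_t\|\le C\sup_{x\le R}\;x^a\iint_\Omega\big(e^{-Nx(1-u)}+e^{-Nx(1-v)}\big)\,dm .$$
The right side tends to $0$ as $N\to\infty$. Fix $N$ so that it is at most $\frac12$.

For $t\neq0$, the quotient $D_t=(G_t-G)/t$ has finite norm. It satisfies $bD_t=E_t+\Gamma_tD_t$, where $E_t(x)=(J_1(e^tx)-J_1(x))/t$. Hence
$$D_t=\sum_{n\ge0}b^{-n-1}\Gamma_t^nE_t.$$
As $t\to0$, the $E_t$ stay bounded in norm and converge pointwise to $xJ_1'$. By dominated convergence, $D_t$ converges pointwise to the continuous function $\sum b^{-n-1}\Gamma_0^n(xJ_1')$. So $G\in C^1$.

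**Step 5: either $g$ is fat or all its moments are finite.** Fix $0<\delta<\min(\alpha,\rho)$. By Lemma 5,
$$e(x):=\int\min(1,z/x)^\alpha g(z)\,dz=O(x^{-\delta}).$$

Suppose that $U=O(x^{-p})$ at infinity, for some $p>0$. For $0<\varepsilon\le\frac12$, (7) gives
$$bG(x)\le CU(\varepsilon x)+b'\max_{[(1-\varepsilon)x,x]}G.$$
Choose $\varepsilon$ with $b'(1-\varepsilon)^{-p}<b$. Multiply by $\min(x,R)^p$, take the supremum, and let $R\to\infty$. This shows that $G=O(x^{-p})$.

Next, $J_1=U(1+O(e))$, and
$$\int_s^\infty J_2\frac{dx}x=\iint_{z<y,\ y+z>s}\frac{(1+\xi)k(\xi)}\xi\,\log\frac{y+z}{\max(y,s)}\;g(y)g(z).$$
Where $y>s$, the factor multiplying $g(y)g(z)$ is $1+O(\xi^\alpha)$. This region contributes $U(s)(1+O(e(s)))$. Where $y<s$, the factor is bounded and $y>\max(s/2,s-z)$. This region contributes at most $Ce(s)\max_{[s/2,s]}G$.

Put $H(s)=\int_s^\infty U\,dx/x$. Integrating $bG=J_1+J_2$ against $dx/x$ now gives
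$$(b-1)U(s)=H(s)+O(s^{-p-\delta}),\qquad\text{so}\qquad(s^\rho H)'=O(s^{\rho-p-\delta-1}).$$
By Lemma 5 we may take $p\in(\rho-\delta,\rho)$. Then $c=\lim s^\rho H(s)\ge0$ exists, and
$$U(s)=\rho c\,s^{-\rho}+O(s^{-p-\delta}).$$

If $c=0$, repeat the argument with $p+\delta$, $p+2\delta$, and so on. This shows that all moments are finite.

If $c>0$, then $x^\rho G$ is bounded and $x^\rho J_1\to\rho c$. Let $\ell_-\le\ell_+$ be the lower and upper limits of $x^\rho G$ at infinity. In (8), the quantity
$$\frac{x^\rho}z\int_{\max(z,x-z)}^x(1+\xi)k(\xi)G(y)\,dy$$
is uniformly bounded. For fixed $z$, its limit points as $x\to\infty$ lie in $[\ell_-,\ell_+]$. Fatou's lemma gives $b\ell_+\le\rho c+\ell_+$ and $b\ell_-\ge\rho c+\ell_-$. Hence $\ell_\pm=\rho^2c$, and $g$ is fat.

**Step 6: if all moments are finite, $g$ is thin.** For $\mu=g$, the left side of (5) equals $bnM_n$. So $m_n=M_n/n!$ satisfies
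$$m_n\le C_1\sum_{j=1}^{n-1}m_jm_{n-j}$$
for all large $n$, and for all $n\ge2$ after enlarging $C_1$. Comparison with the Catalan recursion gives $m_n\le(4C_1)^{n-1}m_1^n$.

We can therefore choose $c>0$ such that $E=\int e^{cx}g$ satisfies $b'E<b$. Multiplying (7) by $\omega=\min(e^{cx},R)$ gives
$$b\|\omega G\|_\infty\le CE^2+b'E\|\omega G\|_\infty.$$
Letting $R\to\infty$ shows that $g$ is thin. ∎

## 4. Proof of Theorem 1(b)

Let $\mathcal P$ be the space of probability measures on $(0,\infty)$ with the weak topology, and put $\chi(x)=x/(1+x)$. Let $\mathcal C$ be the set of $C^1$ functions $\phi$ with $\phi(0)=0$, $\phi(\infty)=1$ and $0\le\phi'\in C_c(0,\infty)$. For $\phi\in\mathcal C$ put
$$\Phi(y,z)=\frac{K(y,z)}z[\phi(y+z)-\phi(y)].$$

**Lemma 6.** *Let $b>0$ and $\sigma\ge0$. Let $\mu_N\in\mathcal P$ satisfy $\int\chi\,d\mu_N=\frac12$ and*
$$b\int x\phi'\,d\mu_N-\iint\Phi\,d\mu_Nd\mu_N-\sigma\int(1-\phi)\,d\mu_N\to0\qquad\text{for all }\phi\in\mathcal C.$$
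*Then a subsequence converges in $\mathcal P$ to a profile $g$ of speed $b$.*

*Suppose in addition that the moments of $\mu_N$ are finite and that, for each large integer $n$, they satisfy*
$$M_n\le C_n\sum_{j=1}^{n-1}M_jM_{n-j}\tag{9}$$
*with $C_n$ independent of $N$. Then all moments of $g$ are finite.*

*Proof.* A subsequence converges weakly on $[0,\infty]$ to a probability measure $g$. Since $\int\chi\,dg=\frac12$, its masses $a_0$ at $0$ and $a_\infty$ at $\infty$ are at most $\frac12$.

The function $\Phi=K(y,z)\int_0^1\phi'(y+tz)\,dt$ is nonnegative. It vanishes for large $y$, and equals $k(y/z)(1-\phi(y))$ for large $z$. So it extends continuously to $[0,\infty]^2$, with $\Phi(0,z)=\phi(z)$ and $\Phi(y,\infty)=1-\phi(y)$. In the limit,
$$b\int x\phi'\,dg=\iint\Phi\,dg\,dg+\sigma\int(1-\phi)\,dg .$$
Replace $\phi$ by $\phi(\cdot/R)$. The left side tends to $0$ both as $R\to\infty$ and as $R\to0$, by dominated convergence. The right side is at least $(a_\infty+\sigma)\int(1-\phi)\,dg$, and also at least $a_0\int\phi\,dg$. The two limits give
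$$(a_\infty+\sigma)(1-a_\infty)=0,\qquad a_0(1-a_0)=0.$$
Hence $a_0=a_\infty=\sigma=0$. The convergence thus holds in $\mathcal P$, and $g$ is a profile.

For the last claim, Hölder's inequality gives
$$M_j\le R^j+\mu_N((R,\infty))^{1-j/n}M_n^{j/n}\qquad(0<j<n).$$
If $M_n\to\infty$ along a subsequence, tightness gives $M_j=o(M_n^{j/n})$, which contradicts (9). So $M_n(\mu_N)$ is bounded, and $M_n(g)<\infty$. ∎

In the next proposition the kernel may depend on the measure. This is needed only for Theorem 4. For Theorem 1, take $K^0=K^1=K$.

**Proposition 7.** *Let $K^0,K^1$ be admissible, let $\tau:\mathcal P\to[0,1]$ be continuous, and put $K_\mu=(1-\tau(\mu))K^0+\tau(\mu)K^1$. For every $b>1$ there is a measure $g$ that is a profile for the kernel $K_g$, and that either has speed $b$ or is thin with speed greater than $b$.*

*Proof.* **A finite-dimensional problem.** Let $N\ge2$ be an integer and $h=1/N$. Let $P_N$ be the set of probability measures $\mu$ on $\{h,2h,\dots,N\}$ with $\int\chi\,d\mu=\frac12$. It is compact and convex, and it contains $\delta_1$. Define
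$$D(\mu,\phi)=\int(x-h)\frac{\phi(x)-\phi(x-h)}h\,d\mu,\qquad S(\mu,\phi)=\phi(N)-\int\phi\,d\mu,$$
$$Q(\mu,\phi)=\iint\frac{K_\mu(y,z)}z\big[\phi(\min(y+z,N))-\phi(y)\big]\,d\mu\,d\mu .$$
On $P_N$ we have $0<D(\mu,\chi)\le\frac14$ and $S(\mu,\chi)\ge\frac16$. So the functions
$$\beta(\mu)=\max\Big\{b,\frac{Q(\mu,\chi)}{D(\mu,\chi)}\Big\},\qquad\sigma(\mu)=\frac{\beta(\mu)D(\mu,\chi)-Q(\mu,\chi)}{S(\mu,\chi)}$$
are continuous. They satisfy $0\le\sigma\le\frac32b$, and $\sigma=0$ whenever $\beta>b$.

Define a signed measure $V(\mu)$ on the grid by
$$\int\phi\,dV(\mu)=Q(\mu,\phi)+\sigma(\mu)S(\mu,\phi)-\beta(\mu)D(\mu,\phi).$$
It annihilates $1$ and $\chi$. It is the rate of change of $\mu$ under jumps between grid points, with nonnegative rates that are bounded on $P_N$. So for small $\varepsilon>0$, the continuous map $\mu\mapsto\mu+\varepsilon V(\mu)$ sends $P_N$ into itself. By Brouwer's theorem it has a fixed point $\mu_N$. With $\beta_N=\beta(\mu_N)$ and $\sigma_N=\sigma(\mu_N)$,
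$$\beta_ND(\mu_N,\phi)=Q(\mu_N,\phi)+\sigma_NS(\mu_N,\phi)\qquad\text{for all }\phi.\tag{10}$$

**The speeds are bounded.** Choose $\kappa$ with $K^0,K^1\le\kappa(y+z)$. Jensen's inequality for $\chi$ gives $M_1(\mu_N)\ge1$. If $\beta_N>b$, then $\sigma_N=0$, and (10) with $\phi=x$ gives $\beta_N(M_1-h)\le2\kappa M_1$. Thus $\beta_N\le\max(b,4\kappa)$.

**The limit.** Pass to a subsequence along which $\beta_N\to\hat b\ge b$, $\sigma_N\to\sigma$ and $\tau(\mu_N)\to\hat\tau$. For $\phi\in\mathcal C$, the integrand of $D$ tends uniformly to $x\phi'$, and the truncation in $Q$ has no effect for large $N$. So Lemma 6 applies with the kernel $(1-\hat\tau)K^0+\hat\tau K^1$. It yields a profile $g$ of speed $\hat b$, and $\tau(g)=\hat\tau$ by continuity.

Suppose $\hat b>b$. Then $\sigma_N=0$ for large $N$, so $bD(\mu_N,x^n)\le Q(\mu_N,x^n)$. Since $h\le1\le M_1$,
$$D(\mu_N,x^n)\ge n\int(x-h)^nd\mu_N\ge nM_n-n^2M_1M_{n-1}.$$
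Fix $b'\in(1,b)$. Together with (5), this gives (9) whenever $bn>b'n+C$. So all moments of $g$ are finite, and $g$ is thin by Step 6. ∎

*Proof of Theorem 1(b).* By (2) with $\phi=x$, thin profiles have speed at most $2\kappa$. Let $b_c$ be the supremum of their speeds, with $b_c=1$ if there are none. For $b>b_c$, Proposition 7 gives a profile of speed $b$. Every such profile is fat, by part (a).

If $b_c>1$, take thin profiles with speeds tending to $b_c$, dilated so that $\int\chi g=\frac12$. By (2) and (5), with $b'\in(1,b_c)$, they eventually satisfy (9). Lemma 6 and Step 6 give a thin profile of speed $b_c$.

If $b_c=1$, apply Lemma 6 to dilated profiles with speeds decreasing to $1$. This gives a profile of speed $1$, and Lemma 5 gives the stated decay. ∎

## 5. Proof of Theorem 2

**(a)** We have $M_p=\iint_{z<y}(y^p+z^p)g(y)g(z)$. If $M_p<\infty$, then (3) with $\phi=x^p$ reads
$$\iint_{z<y}(y^p+z^p)\,\big(B_p(\xi)-b\big)\,g(y)g(z)=0.$$
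Hence $\min B_p\le b\le\max B_p$. If $M_p=\infty$, Lemma 5 gives $b\ge1+1/p=B_p(0)$.

So every profile has $b\ge\underline b$, and every thin profile has $b\le\inf_p\max B_p$. Since $\max B_p>1$, the bounds on $b_c$ follow from Theorem 1(b). Finally, $B_1=2k/(1+\xi)$.

**(b)** Choose $\beta,\gamma,\xi_0>0$ such that $k(\xi)\ge1-\beta\sqrt\xi\ge\gamma>\beta^2/2$ on $[0,\xi_0]$. For integers $p\ge2$,
$$(1+\xi)^{p+1}-1-\xi^{p+1}\ge(p+1)\,\xi\,(1+p\xi/2).$$
On $[\xi_0,1]$ this gives $B_p\ge\frac12(1+p\xi_0/2)\min_{[0,1]}k$, which exceeds $1$ for large $p$. On $[0,\xi_0]$ it gives
$$p(1+\xi^p)(B_p-1)\ge1-(p+1)\beta\sqrt\xi+\big(\tfrac\gamma2p(p+1)-p\big)\xi .$$
This quadratic in $\sqrt\xi$ has discriminant $(\beta^2-2\gamma)p^2+O(p)$, which is negative for large $p$. So $\min B_p>1$ for large $p$.

**(c)** We have $B_{100}(\xi)\le1.01\,(1+C\xi)/(1+\beta\xi^\alpha)$ with an absolute constant $C$. Take $\beta\ge\max(C,8)$, so that $b_c\le1.01$ by (a). Suppose that $b=b_c>1$, and let $g$ be a thin profile of this speed. Define
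$$d(\xi)=\frac{\beta\xi^\alpha}{1+\beta\xi^\alpha}\quad(\xi>0),\qquad\frac1{\theta(y)}=b-1+\int_0^\infty d(z/y)g(z)\,dz .$$
The function $\eta$ of (6) equals $b-1+\int_0^yd(z/y)g(z)\,dz+U(y)$. Since $\frac89\le d\le1$ on $[1,\infty)$ and $0\le\xi d'\le\alpha d$,
$$1\le\theta\eta\le\tfrac98,\qquad0\le y\theta'\le\alpha\theta.\tag{11}$$
The function $\theta$ increases from $1/b$ to $1/(b-1)\ge100$. Dilate $g$ so that $\theta(1)=50$, and put $\Theta(y)=\int_1^y\theta(s)\,ds/s$. By (11), $\Theta$ is concave and $\theta\le50+\Theta/2$ on $[1,\infty)$. Every positive power of $e^\Theta$ grows at most polynomially, so it is $g$-integrable.

First apply (6) to $\phi=(e^{4\Theta/5}-1)_+$. This function is convex, because $\theta$ and $e^{4\Theta/5}/y$ increase on $[1,\infty)$. On that interval, $b-\eta\ge\frac{19}{20}$ and $\eta\,y\phi'\le\frac9{10}e^{4\Theta/5}$. So $E=\int_1^\infty e^{4\Theta/5}g$ satisfies $\frac{19}{20}(E-1)\le\frac9{10}E$, that is, $E\le19$. It follows that $\int e^{8\theta/5}g\le20e^{80}$. Hence
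$$\int\theta^2e^{3\theta/2}g\le C_0\tag{12}$$
for an absolute constant $C_0$.

Now take $\phi=e^{3\Theta/2}$. For $z<y$ put $t=\frac32\theta(y)\xi$. Concavity of $\Theta$ gives $\phi(y+z)\le e^t\phi(y)$. Using $e^t-1\le t+\frac12t^2e^t$, $e^t\le1+te^t$ and $\theta\ge1/1.01$, we obtain
$$\frac{\mathcal D\phi}{\phi(y)}\le\frac{e^t-1}\xi+e^t\le\tfrac32\theta(y)+1+3\xi\,\theta(y)^2e^t .$$
By (11), $\theta(y)\le\xi^{-\alpha}\theta(z)$. So the last term is at most $3\xi^{1-2\alpha}\theta(z)^2e^{3\theta(z)/2}$. Insert this in (3), and use (11), (12) and $k\le1$ on $[0,1]$:
$$\tfrac32\int\phi g\le\tfrac32\int\theta\eta\,\phi g\le\Big(1+3C_0\max_{[0,1]}\xi^{1-2\alpha}k(\xi)\Big)\int\phi g .$$
Since $\alpha<\frac12$, the maximum tends to $0$ as $\beta\to\infty$. This is a contradiction for large $\beta$. ∎

## 6. Proof of Theorem 3

We have $K(0,y)=y$ and $K(x,y)/x\to1$ as $x\to\infty$. The hypothesis therefore gives $0\le\partial_xK\le1$ and $\max(x,y)\le K\le x+y$. By Theorem 2, every profile has speed greater than $1$, and $1<b_c\le2$.

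### A linear equation with a maximum principle

For a profile $g$ put $f=g/x$ and $W(s)=\int(x-s)_+f(x)\,dx$. Then $W''=f$, $W'<0$, $W(0+)=1$ and $W(\infty)=0$. If $g\sim cx^{-1-\rho}$, then $W\sim cs^{-\rho}/(\rho(1+\rho))$. Taking $\phi=(1-s/x)_+$ in (3) gives
$$-bsW'(s)=\tfrac12\iint K\Delta_s\,f(x)f(y),\qquad\Delta_s=(x+y-s)_+-(x-s)_+-(y-s)_+ .\tag{13}$$
Here $0\le K\Delta_s\le2xy$, so the integral converges, also when the two factors come from different profiles.

Fix $s,y>0$ and let $a=(s-y)_+$. Then $\Delta_s=(x-a)_+-(x-s)_+$. We claim that
$$\Psi(x)=K(x,y)\Delta_s+K(s,y)(x-s)_+$$
is convex. On $[0,s]$ it is a product of nonnegative nondecreasing convex functions. On $[s,\infty)$, $\Delta_s$ is a positive constant. At $x=s$, the second term cancels the downward jump of $\Psi'$ caused by $\Delta_s$. This proves the claim.

Let $\nu_{s,y}=\Psi''$, a nonnegative measure on $(0,\infty)$. Computing the slopes of $\Psi$ gives the following.

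- If $y<s$, then $\nu_{s,y}$ is supported in $[s-y,\infty)$. Its mass is $K(s,y)+y$, and it has an atom of mass $K(s-y,y)$ at $s-y$.
- If $y\ge s$, its mass is $K(s,y)+s-y\le2s$.

For a probability density $\gamma$ and a bounded $v\in C^1(0,\infty)$, define
$$\mathcal L_\gamma v(s)=\int_0^\infty\frac{\gamma(y)}y\Big[\int v\,d\nu_{s,y}-K(s,y)v(s)\Big]dy .$$
The integral converges, because the bracket is $O(y)$ for fixed $s$.

Let $g_1,g_2$ be profiles with speeds $b_1\ge b_2$. Put
$$w_\lambda(s)=W_2(s/\lambda)-W_1(s),\qquad\bar g=\tfrac12(g_1+g_2^\lambda),\qquad\mathcal A_\lambda v=-b_2sv'-\mathcal L_{\bar g}v.$$
Since $\Psi(x)=\Psi'(0+)x+\int(x-r)_+\nu_{s,y}(dr)$, every profile satisfies
$$\int K\Delta_sf(x)\,dx=\Psi'(0+)+\int W\,d\nu_{s,y}-K(s,y)W(s).$$
Subtract the equations (13) for $g_2^\lambda$ and $g_1$, using the symmetry of $K\Delta_s$. The result is
$$\mathcal A_\lambda w_\lambda=(b_1-b_2)\,s\,|W_1'(s)|\ge0.\tag{14}$$
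On the other hand, if $v\ge0$ and $v(s)=0$, then
$$\mathcal A_\lambda v(s)\le-\int_0^s\frac{\bar g(y)}yK(s-y,y)\,v(s-y)\,dy\le0.\tag{15}$$

We consider two cases:

- **(i)** $g_1$ is thin.
- **(ii)** $b_1=b_2$, and both profiles are fat with the same tail constant.

### Step A: touching forces equality

*If $w=w_\lambda\ge0$ has a zero in $(0,\infty)$, then $b_1=b_2$ and $w\equiv0$.*

By (14) and (15), $b_1=b_2$ and $w$ vanishes to the left of the zero. Suppose $w\not\equiv0$, and let $(0,s_*]$ be the maximal interval on which $w=0$. For $\varepsilon>0$, the number $m=\max_{[s_*,s_*+\varepsilon]}w'$ is positive. Let it be attained at $s$.

Put $a=(s-y)_+$ and $w(0)=0$. Then $w(s)-w(a)\le m\min(y,\varepsilon)$ and $w(a)\le m\varepsilon$. Hence
$$K(s,y)w(s)-\int w\,d\nu_{s,y}\le K(s,y)w(s)-K(a,y)w(a)\le(s+y)\,m\min(y,\varepsilon)+ym\varepsilon .$$
Inserting this in (14) and dividing by $sm$ gives
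$$b_2\le\int\min(1,\varepsilon/y)\,\bar g(y)\,dy+2\varepsilon/s_*.$$
This is false for small $\varepsilon$.

### Step B: a barrier

Fix $p$ with $b_2p>p+1$. Let $h(s)=(\ell+s)^{-p}$, where $\ell\ge1$. For $y<s$, the bracket in $\mathcal L_\gamma h$ is at most $(s+y)y|h'(s-y)|+yh(s-y)$. For $y\ge s$, it is at most $2sh(0)-yh(s)$. So, uniformly in $\ell\ge1$, we have $\mathcal L_\gamma h/h\le E_\gamma$, where
$$E_\gamma(s)=\int_0^s\Big(1+p\frac{s+y}{1+s-y}\Big)\Big(\frac{1+s}{1+s-y}\Big)^p\gamma\,dy+\int_s^\infty\Big(\frac{2s}y(1+s)^p-1\Big)\gamma\,dy .$$
Dominated convergence gives $E_\gamma(0+)=-1$. If all moments of $\gamma$ are finite, it also gives $E_\gamma(\infty)=p+1$, since $(1+s)/(1+s-y)\le1+y$.

Take $\ell=\max(1,\lambda)$. By scaling,
$$\frac{\mathcal A_\lambda h}h\ge\frac{b_2p\,s}{\ell+s}-\tfrac12E_{g_1}(s)-\tfrac12E_{g_2}(s/\lambda).$$
Note that $g_1$ is thin whenever $g_2$ is. So there are $0<s_0<1<s_1$, independent of $\lambda$, such that $\mathcal A_\lambda h>0$ outside
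$$I_\lambda=\begin{cases}[s_0\min(1,\lambda),\,s_1\max(1,\lambda)]&\text{if $g_2$ is thin},\\ [s_0\min(1,\lambda),\,\infty)&\text{if $g_2$ is fat}.\end{cases}$$

*If $w_\lambda\ge0$ on $I_\lambda$, then $w_\lambda\ge0$ everywhere.* Indeed, $w_\lambda/h$ tends to $0$ at the origin, and also at infinity if $g_2$ is thin. If $w_\lambda$ were negative somewhere, $w_\lambda/h$ would attain a minimum $-m<0$ at some $s\notin I_\lambda$. Then $v=w_\lambda+mh\ge0$ would vanish at $s$ and satisfy $\mathcal A_\lambda v(s)>0$. This contradicts (15).

### Step C: sliding

We first show that $w_\lambda\ge0$ for large $\lambda$. Choose $\varepsilon$ with $W_2(\varepsilon)>W_1(s_0)$. Then $w_\lambda>0$ on $[s_0,\varepsilon\lambda]$. On the rest of $I_\lambda$, for large $\lambda$:

- if $g_2$ is thin, then $w_\lambda\ge W_2(s_1)-W_1(\varepsilon\lambda)>0$;
- if $g_2$ is fat with exponent $\rho$, then $w_\lambda\ge(c\lambda^\rho-C)s^{-\rho}>0$.

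Step B now gives $w_\lambda\ge0$.

Let $\lambda_*=\inf\{\lambda:w_\lambda\ge0\}$. It is positive, because $w_\lambda(1)<0$ for small $\lambda$. By continuity, $w_{\lambda_*}\ge0$.

Assume that we are in case (i), or in case (ii) with $\lambda_*>1$. Suppose that $w_{\lambda_*}>0$ everywhere. Then $w_\lambda>0$ on $I_\lambda$ for $\lambda$ slightly below $\lambda_*$. On compact sets this follows from continuity. If $g_2$ is fat, it follows near infinity from the tail asymptotics and the monotonicity of $w_\lambda$ in $\lambda$. By Step B, this contradicts the definition of $\lambda_*$. So $w_{\lambda_*}$ has a zero, and Step A gives $b_1=b_2$ and $g_1=g_2^{\lambda_*}$.

Apply case (i) with $g_1$ thin of speed $b_c$. It shows that there is no slower profile, and that every profile of speed $b_c$ is a dilate of $g_1$.

Two profiles of the same speed $b>b_c$ can be dilated to fall under case (ii). Then either they are dilates of each other, or $\lambda_*\le1$ and so $W_2\ge W_1$. Exchanging their roles completes the proof of uniqueness. ∎

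## 7. Proof of Theorem 4

Put $\Lambda=L^4$. The kernel is admissible and $k\ge1$, so thin profiles exist by Theorem 2(b). For a profile $g$, let $\gamma$ be the law of $\log x$ under $g$, and put
$$q=\max_X\gamma([X,X+L]).$$
For $\phi=\log x$ we have $\mathcal D\phi=(1+1/\xi)\log(1+\xi)+\log(1/\xi)\ge1+\log(1/\xi)$. So (3) gives
$$b\ge\iint_{z<y}k(\xi)\big(1+\log(1/\xi)\big)g(y)g(z).\tag{16}$$
Since $k(\xi)\ge\Lambda$ when $\log(1/\xi)\le3L$, we have $k(\xi)(1+\log(1/\xi))\ge3L$ on $(0,1]$. Hence every profile has $b\ge3L/2$.

**Thin profiles are concentrated and fast.** Let $g$ be thin. Taking $\phi=x$ in (3) gives
$$bM_1=2\iint_{z<y}y\,k(\xi)g(y)g(z)\le2(1+4\Lambda q)M_1.$$
Since $b\ge4$, it follows that $\Lambda q\ge b/16$.

Dilate $g$ so that $\gamma([0,L])=q$. For $X\in[-L,0]$ put
$$v(X)=\gamma((-\infty,-L))+\Lambda\,\gamma([-L,X]).$$
Keeping only $\log z\in[0,L]$ in $J_1$ gives $bG(e^X)\ge q\,v(X)$. Therefore $v'=\Lambda G(e^X)\ge v/16$. As $v(0)\le\Lambda$, we obtain
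$$\gamma((-\infty,-L))=v(-L)\le\Lambda e^{-L/16}.$$
Similarly, for $X\in[L,2L]$ put $\tilde v(X)=\gamma((2L,\infty))+\Lambda\gamma([X,2L])$. Keeping only $\log y\in[0,L]$ in $J_1$ gives $-\tilde v'\ge\tilde v/16$. So $\gamma((2L,\infty))\le\Lambda e^{-L/16}$.

For $L\ge600$ these bounds give $\gamma([-L,2L])\ge\frac12$. Together with (16), this shows that every thin profile satisfies
$$q\ge\tfrac16,\qquad b\ge\Lambda/8.\tag{17}$$

**Slower fat profiles.** Let $\omega$ equal $1$ on $[0,L]$, vanish outside $[-L,2L]$, and be affine on the two remaining intervals. Put
$$\mathcal Q(\mu)=\sup_X\int\omega(\log x-X)\,d\mu .$$
Then $\mathcal Q\ge q$. The functional $\mathcal Q$ is continuous on $\mathcal P$, because the translates of $\omega$ are uniformly bounded and uniformly Lipschitz.

Let $m=1/(24L^2)$ and $\tau=\min\{1,(2-\mathcal Q/m)_+\}$. Fix $b\ge72L^3$, and apply Proposition 7 with $K^0=\max(x,y)$ and $K^1=K$. We obtain a profile $g$ for the kernel $K_g$, of speed $\hat b\ge b$, which is thin if $\hat b>b$.

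Use (3) for this kernel, with $x\phi'=\omega(\log x-X)$. Then $0\le\mathcal D\phi\le1+2L\le3L$. If $\mathcal D\phi\ne0$, then $\log z\le X+2L$ and $\log(2y)\ge X-L$. If in addition $\psi(\log(y/z)/L)\ne0$, then $\log y$ and $\log z$ both lie in $[X-6L,X+6L]$. Taking the supremum over $X$ gives
$$\hat b\,\mathcal Q(g)\le\frac{3L}2\Big(1+\tau(g)\,\Lambda\,\big(12\,\mathcal Q(g)\big)^2\Big)\le3L .$$
The last inequality holds because $\tau(g)=0$ unless $12\,\mathcal Q(g)<L^{-2}$.

Thus $\mathcal Q(g)\le3L/(72L^3)=m$. So $\tau(g)=1$, and $g$ is a profile for $K$ itself. Since $q\le m<\frac16$, (17) shows that $g$ is not thin. Hence $\hat b=b$, and $g$ is fat by Theorem 1(a). ∎
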